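\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[width=16cm, height=22cm]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\LX}{\mathsf{L}X}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\Ber}{\mathsf{B}}
\newcommand{\ber}{\mathsf{b}}
\newcommand{\Pf}{\mathrm{Pf}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\tp}{\mathrm{top}}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\pf}{pf}
\DeclareMathOperator{\sgn}{sgn}
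\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\im}{im}
\newcommand{\defeq}{\stackrel{\mathrm{def}}{=}}

\title{The Fermionic integral on loop space via integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Hanisch and Ludewig used Pfaffians to define a top degree component for certain differential forms on the loop space of a Riemannian manifold, and proved that it equals an iterated integral of supertraces in the spinor bundle. In this paper, we give a short proof of their theorem. The spinorial expression satisfies an integration by parts identity, and this identity forces the Pfaffian formula up to one constant. No Green's function has to be computed. As a by-product, we obtain that the isomorphism between the Pfaffian and the spin line bundle is well defined and smooth.
\end{abstract}

\section{Introduction}

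The loop space $\LX = C^\infty(\T, X)$, $\T = \R/\Z$, of an oriented Riemannian manifold $X$ carries the two-form
\begin{equation*}
  \omega(v,w) \defeq \int_\T \bigl\langle v(t), \nabla_{\dot\gamma} w(t)\bigr\rangle \,\dd t, \qquad v, w \in T_\gamma \LX .
\end{equation*}
The fermionic part of the supersymmetric path integral asks for the top degree component of $e^{-\omega}\wedge\theta_1\wedge\dots\wedge\theta_N$, where the $\theta_a$ are one-forms. Although $\LX$ has no top degree, Hanisch and Ludewig \cite{HL} gave a meaning to this expression by adopting a finite-dimensional Pfaffian formula as its definition (see Def.~\ref{DefTop} below). The value at a loop $\gamma$ lies in the Pfaffian line $\Pf_\gamma$. Their main result expresses it through spin geometry.

\begin{theorem}[Hanisch--Ludewig] \label{ThmIntro}
Suppose that $X$ is spin, and use the spin structure to trivialize the Pfaffian line bundle. For every $\gamma \in \LX$ and all $\theta_1, \dots, \theta_N \in L^2(\T, \gamma^*T'X)$, the top degree component $[e^{-\omega}\wedge\theta_1\wedge\dots\wedge\theta_N]_{\tp}$ equals
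\begin{equation} \label{SpinFormula}
  2^{-N/2}\sum_{\sigma\in S_N}\sgn(\sigma)\int_{\Delta_N}\str\Bigl([\gamma\|_{\tau_1}^0]^\Sigma\prod_{a=1}^N \cc\bigl(\theta_{\sigma_a}(\tau_a)\bigr)[\gamma\|_{\tau_{a+1}}^{\tau_a}]^\Sigma\Bigr)\dd\tau .
\end{equation}
In this formula, $\Delta_N = \{0\le\tau_1\le\dots\le\tau_N\le1\}$ and $\tau_{N+1}=1$, the map $[\gamma\|_s^t]^\Sigma$ is parallel transport of spinors from $\gamma(s)$ to $\gamma(t)$, and $\cc$ is Clifford multiplication.
\end{theorem}

Without a spin structure on $X$, the expression \eqref{SpinFormula} takes values in a line bundle $\mathcal L$, and the general form of the theorem compares the two sides under an isomorphism $\Phi:\mathcal L\to\Pf$. We prove this general form (Thm.~\ref{ThmMain}), for every dimension and every loop, including those where $\nabla_{\dot\gamma}$ has a kernel. One sign convention in \cite{HL} can be read in two ways; Remark~\ref{RemarkSign} treats both.

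\medskip

The proof is modelled on the following fact. Let $A$ be a skew-symmetric endomorphism of a finite-dimensional Euclidean space and put $\omega(v,w)=\langle v,Aw\rangle$. Identifying vectors and covectors, we have $\iota_v e^{-\omega}=Av\wedge e^{-\omega}$. Since the contraction $\iota_v(e^{-\omega}\wedge\theta)$ has no component of top degree,
\begin{equation} \label{IBPFinite}
  [e^{-\omega}\wedge Av\wedge\theta]_{\tp}=-[e^{-\omega}\wedge\iota_v\theta]_{\tp}.
\end{equation}
This is integration by parts for the Berezin integral, and it still makes sense for $A=\nabla_{\dot\gamma}$. We show that every functional obeying this rule is given by the Pfaffian formula, up to a constant (Prop.~\ref{PropUnique}), and that \eqref{SpinFormula} obeys it, by the fundamental theorem of calculus (Lemma~\ref{LemmaIBP}). The constant is found by inserting a basis of parallel vector fields.

The only earlier proof of the full theorem known to us is the one in \cite{HL}. It compares the integral kernels of both sides. For this, it factors them over the invariant subspaces of the holonomy, determines the Green's function on each subspace, and evaluates two families of Pfaffians by separate inductions. Beforehand, a case distinction and a limit argument are needed to see that $\Phi$ is well defined and smooth. Our argument needs none of these steps, and both properties of $\Phi$ come out as a corollary. From \cite{HL} we take the definitions and the device of writing \eqref{SpinFormula} as the integral of a time-ordered kernel.

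\medskip

The case $N=0$ goes back to Atiyah and Witten \cite{Atiyah}, see also Bismut \cite{Bismut}. Its formulation with line bundles is due to Prat-Waldron \cite{PratWaldron}; compare also \cite[\S5]{DFM}, and \cite{DaiHan} for a recent analogue on the double loop space. Pfaffian formulas with insertions were used in this context by Lott \cite{Lott}. The ideas behind our two steps are classical, and our contribution is their application to this theorem. Physicists know \eqref{IBPFinite} as the Schwinger--Dyson equation, and differentiating a time-ordered product is their usual way of deriving it for operators. Moving one operator around a trace to obtain a recursion is Gaudin's proof of Wick's theorem \cite{Gaudin}. That \eqref{IBPFinite} determines a functional up to scale is a version of the fact that a pure spinor is determined by its annihilator \cite{Chevalley}. It is also the principle of the Batalin--Vilkovisky approach to Gaussian integrals \cite{GJF}, from which Rabinovich \cite{Rabinovich} recovers determinant line bundles.

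\medskip

After fixing notation, we recall the two line bundles and the map $\Phi$ in \S\ref{SectionBundles}. In \S\ref{SectionTop}, we define the top degree functional and derive its formula from integration by parts. The proof is completed in \S\ref{SectionMain}.

\tableofcontents

\subsection{Preliminaries I: The Covariant Derivative}

Let $n=\dim X$ and fix $\gamma\in\LX$. Throughout, the metric is used to identify vectors with covectors.

\paragraph{The Green operator.} Put $\mathcal H=L^2(\T,\gamma^*TX)$. The operator $D=\nabla_{\dot\gamma}$ is skew-adjoint on the Sobolev space $\mathcal H^1\subset\mathcal H$, whose elements are absolutely continuous. As $D$ is elliptic, it has discrete spectrum and there is an orthogonal decomposition $\mathcal H=\ker D\oplus\im D$. We write $d=\dim\ker D$. The \emph{Green operator} of the transpose $D^t=-D$ is the skew-symmetric operator $G$ given by
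\begin{equation} \label{DefG}
  G=0\quad\text{on }\ker D,\qquad G=-D^{-1}\quad\text{on }\im D .
\end{equation}

\paragraph{The holonomy.} For $\theta\in\mathcal H$ and $0\le t\le1$, let $\theta^{\|}(t)=[\gamma\|_t^0]^{TX}\theta(t)\in T_{\gamma(0)}X$, and let $R=[\gamma\|_1^0]^{TX}$. Every $v\in\mathcal H^1$ satisfies
\begin{equation} \label{Transported}
  (Dv)^{\|}=\tfrac{\dd}{\dd t}v^{\|},\qquad v^{\|}(1)=R\,v^{\|}(0).
\end{equation}
Since $R$ is a rotation, we can choose an orthonormal basis $e_1,\dots,e_n$ of $T_{\gamma(0)}X$ and numbers $\alpha_1,\dots,\alpha_m\in\R\setminus\Z$ such that $R$ turns the oriented plane $(e_{2j-1},e_{2j})$ by the angle $2\pi\alpha_j$ for $j\le m$ and fixes $e_{2m+1},\dots,e_n$. Then $d=n-2m$, and the parallel fields $E_1,\dots,E_d$ with $E_i(0)=e_{2m+i}$ are an orthonormal basis of $\ker D$. We let $\sign(e)=\pm1$ be the orientation of the basis $e_1,\dots,e_n$.

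\subsection{Preliminaries II: Spinors}

We recall some standard facts; see \cite{LM}.

\paragraph{The supertrace.} The Clifford algebra $\Cl(T_{\gamma(0)}X)$ has the relations
\begin{equation*}
  \cc(\xi)\cc(\eta)+\cc(\eta)\cc(\xi)=-2\langle\xi,\eta\rangle .
\end{equation*}
Write $\cc_i=\cc(e_i)$. The \emph{supertrace} $\str(x)$ is $2^{n/2}\sign(e)$ times the coefficient of $\cc_1\cdots\cc_n$ in $x$. Checking on monomials, one finds for $x$ of parity $|x|$ that
\begin{equation} \label{Cyclic}
  \str\bigl(x\,\cc(\xi)\bigr)=(-1)^{|x|}\str\bigl(\cc(\xi)\,x\bigr).
\end{equation}

\paragraph{Parallel transport.} A spin structure $P$ on $\gamma^*TX$ gives the real spinor bundle $\Sigma=P\times_{\Spin_n}\Cl_n$. The endomorphisms of $\Sigma_{\gamma(0)}$ commuting with the right action of $\Cl_n$ are identified with $\Cl(T_{\gamma(0)}X)$, and the supertrace in \eqref{SpinFormula} is taken in this sense. Clifford multiplication is parallel, that is,
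\begin{equation} \label{Parallel}
  [\gamma\|_s^t]^\Sigma\,\cc(\xi)=\cc\bigl([\gamma\|_s^t]^{TX}\xi\bigr)\,[\gamma\|_s^t]^\Sigma .
\end{equation}
The holonomy $g=[\gamma\|_1^0]^\Sigma$ is one of the two lifts of $R$ to the spin group. Up to isomorphism there are two spin structures $\pm P$ on $\gamma^*TX$, with holonomies $\pm g$. Conjugation by $\cos(\pi\alpha_j)+\sin(\pi\alpha_j)\cc_{2j-1}\cc_{2j}$ turns the $j$-th plane by $2\pi\alpha_j$ and fixes its orthogonal complement. Hence there is a sign $\epsilon_0=\pm1$ with
\begin{equation} \label{SpinHolonomy}
  g=\epsilon_0\prod_{j=1}^m\bigl(\cos(\pi\alpha_j)+\sin(\pi\alpha_j)\cc_{2j-1}\cc_{2j}\bigr).
\end{equation}

\section{The Two Line Bundles} \label{SectionBundles}

This section collects the definitions from \cite[\S3]{HL} that enter the statement of the theorem.

\paragraph{The Pfaffian line bundle.} A finite-dimensional $D$-invariant subspace $W\subset\im D$ has an orthonormal basis $u_1,w_1,\dots,u_k,w_k$ with $Dw_i=\lambda_iu_i$ and $Du_i=-\lambda_iw_i$, where $\lambda_i\neq0$. The Pfaffian of $D$ on $W$ is
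\begin{equation} \label{PfW}
  \pf(D|_W)\defeq\tfrac1{k!}(\omega|_W)^k=\lambda_1\cdots\lambda_k\;u_1\wedge w_1\wedge\dots\wedge u_k\wedge w_k .
\end{equation}
For $a>0$, the loops for which $(2\pi a)^2$ is not an eigenvalue of $-D^2$ form an open set $U^{(a)}$. Over it, the eigenspaces with smaller eigenvalue add up to a smooth vector bundle $\mathcal E^{(a)}$ of finite rank. The line bundle $\Pf$ is glued from the bundles $\Lambda^{\tp}\mathcal E^{(a)}$ by identifying $\beta\in\Lambda^{\tp}\mathcal E^{(a)}$ with $\beta\wedge\pf(D|_W)\in\Lambda^{\tp}\mathcal E^{(b)}$, where $a<b$ and $W$ is the orthogonal complement of $\mathcal E^{(a)}$ in $\mathcal E^{(b)}$. At a fixed loop we may take $a$ small, which gives
\begin{equation*}
  \Pf_\gamma=\Lambda^d\ker D=\R\cdot E_1\wedge\dots\wedge E_d .
\end{equation*}
In \cite{HL}, this generator is written $\pf'(\nabla_{\dot\gamma})\wedge E_1'\wedge\dots\wedge E_d'$.

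\paragraph{The spin line bundle.} The line $\mathcal L_\gamma$ consists of the classes $[P,\lambda]=[-P,-\lambda]$, where $P$ is a spin structure on $\gamma^*TX$ and $\lambda\in\R$. For $\gamma$ near a loop $\gamma_0$, parallel transport along short geodesics identifies $\gamma^*TX$ with $\gamma_0^*TX$. A spin structure along $\gamma_0$ thus extends to all nearby loops, and these extensions are the local trivializations of $\mathcal L$. A spin structure on $X$ trivializes $\mathcal L$ globally, by pullback to each loop.

\begin{definition}[The isomorphism]
With $\epsilon_0$ as in \eqref{SpinHolonomy}, define $\Phi_\gamma:\mathcal L_\gamma\to\Pf_\gamma$ by
\begin{equation} \label{DefPhi}
  \Phi_\gamma\bigl([P,\lambda]\bigr)\defeq\lambda\,\epsilon_0\sign(e)\prod_{j=1}^m\frac{-1}{2\sin(\pi\alpha_j)}\cdot E_1\wedge\dots\wedge E_d .
\end{equation}
\end{definition}

Replacing $P$ by $-P$ reverses $\epsilon_0$, so this is a linear isomorphism. For now, we allow it to depend on the choice of the $e_i$ and $\alpha_j$; Corollary~\ref{CorPhi} will show that it does not. The trivialization of $\Pf$ meant in Thm.~\ref{ThmIntro} is the image under $\Phi$ of the trivialization of $\mathcal L$.

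\section{Characterization of the Top Degree Functional} \label{SectionTop}

In this section, we recall the top degree functional and show that its Pfaffian form is dictated by integration by parts.

\paragraph{Pfaffians.} The Pfaffian of a skew-symmetric matrix $M$ is $1$ if $M$ is empty and $0$ if $M$ has odd size. It satisfies
\begin{equation} \label{PfRules}
  \pf(M)=\sum_{j\ge2}(-1)^jM_{1j}\pf(M_{\hat1\hat\jmath}),\qquad\pf(QMQ^t)=\det(Q)\pf(M),
\end{equation}
where $M$ is non-empty and $M_{\hat1\hat\jmath}$ is $M$ without the rows and columns numbered $1$ and $j$. For $\theta_1,\dots,\theta_N\in\mathcal H$, consider the skew-symmetric matrix of size $d+N$
\begin{equation*}
  M(\theta_1,\dots,\theta_N)\defeq\begin{pmatrix}0&Y\\-Y^t&Z\end{pmatrix},\qquad Y_{ia}=\langle E_{d+1-i},\theta_a\rangle_{L^2},\quad Z_{ab}=\langle\theta_a,G\theta_b\rangle_{L^2}.
\end{equation*}
Its Pfaffian is multilinear and alternating in the $\theta_a$. Below, a sign $(-1)^{(N-n)/2}$ or $(-1)^{(N-d)/2}$ has a non-integral exponent only when this Pfaffian vanishes, and the product is then read as zero.

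\begin{definition}[The top degree] \label{DefTop}
Following \cite[\S4]{HL}, set
\begin{equation*}
  [e^{-\omega}\wedge\theta_1\wedge\dots\wedge\theta_N]_{\tp}\defeq(-1)^{(N-n)/2}\pf M(\theta_1,\dots,\theta_N)\cdot E_1\wedge\dots\wedge E_d\in\Pf_\gamma .
\end{equation*}
\end{definition}

Another orthonormal basis of $\ker D$ changes the Pfaffian and the wedge product by the same sign, so this element involves no choices.

\paragraph{Integration by parts.} Let $F:\Lambda\mathcal H\to\R$ be a linear functional on the algebraic exterior algebra, and write $F(\theta_1,\dots,\theta_N)$ for $F(\theta_1\wedge\dots\wedge\theta_N)$. The analogue of \eqref{IBPFinite} is the identity
\begin{equation} \label{IBP}
  F(Dv,\theta_1,\dots,\theta_N)=\sum_{a=1}^N(-1)^a\langle v,\theta_a\rangle_{L^2}\,F(\theta_1,\dots,\widehat{\theta_a},\dots,\theta_N),
\end{equation}
required for all $N\ge0$, $v\in\mathcal H^1$ and $\theta_a\in\mathcal H$. A hat marks an omitted argument.

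\begin{proposition} \label{PropUnique}
If $F$ satisfies \eqref{IBP}, then for all $\theta_1,\dots,\theta_N\in\mathcal H$,
\begin{equation} \label{Wick}
  F(\theta_1,\dots,\theta_N)=(-1)^{(N-d)/2}\pf M(\theta_1,\dots,\theta_N)\cdot F(E_1,\dots,E_d).
\end{equation}
\end{proposition}

\begin{proof}
We use induction on $N$. Both sides are multilinear and alternating. So we may assume that each $\theta_a$ either lies in $\im D$ or is one of the $E_i$, with no repetitions, and we may reorder the arguments. This leaves three cases.

\emph{Case 1: $\theta_1\in\im D$.} Then $\theta_1=Dv$ for $v=-G\theta_1$, and $\langle v,\theta_b\rangle_{L^2}=Z_{1b}$. Hence \eqref{IBP} reads
\begin{equation*}
  F(\theta_1,\dots,\theta_N)=-\sum_{b=2}^N(-1)^bZ_{1b}\,F(\theta_2,\dots,\widehat{\theta_b},\dots,\theta_N).
\end{equation*}
Row $d+1$ of $M$ begins with $d$ zeros, because $\theta_1\perp\ker D$. Moving this row and column to the front costs $(-1)^d$, so \eqref{PfRules} gives
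\begin{equation*}
  \pf M(\theta_1,\dots,\theta_N)=\sum_{b=2}^N(-1)^bZ_{1b}\,\pf M(\theta_2,\dots,\widehat{\theta_b},\dots,\theta_N).
\end{equation*}
Lowering $N$ by two reverses the sign $(-1)^{(N-d)/2}$. Thus both sides of \eqref{Wick} obey the same recursion, and the induction hypothesis applies. (For $N=1$, both sums are empty.)

\emph{Case 2: all $\theta_a$ are among the $E_i$, but some $E_j$ does not occur.} The row of $M$ belonging to $E_j$ is zero, so the right hand side vanishes. So does the left hand side, since $DE_j=0$ and \eqref{IBP} give
\begin{equation*}
  0=F(DE_j,E_j,\theta_1,\dots,\theta_N)=-F(\theta_1,\dots,\theta_N).
\end{equation*}

\emph{Case 3: $(\theta_1,\dots,\theta_N)=(E_1,\dots,E_d)$.} Now $M$ is antidiagonal, with entries $+1$ in its upper half. By \eqref{PfRules}, $\pf M=1$.
\end{proof}

\section{The Main Theorem} \label{SectionMain}

We now turn to the spinorial side, for an arbitrary oriented Riemannian manifold $X$.

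\begin{definition}
For a spin structure $P$ on $\gamma^*TX$, let $\Ber_P(\theta_1,\dots,\theta_N)$ be the number \eqref{SpinFormula}, formed with the spinor bundle of $P$. Put
\begin{equation*}
  \Ber(\theta_1,\dots,\theta_N)\defeq\bigl[P,\Ber_P(\theta_1,\dots,\theta_N)\bigr]\in\mathcal L_\gamma .
\end{equation*}
\end{definition}

The following is \cite[Thm.~5.2]{HL}. It contains Thm.~\ref{ThmIntro} as the case where $P$ is pulled back from $X$.

\begin{theorem} \label{ThmMain}
For every $\gamma\in\LX$, $N\ge0$ and $\theta_1,\dots,\theta_N\in\mathcal H$,
\begin{equation*}
  \Phi_\gamma\bigl(\Ber(\theta_1,\dots,\theta_N)\bigr)=[e^{-\omega}\wedge\theta_1\wedge\dots\wedge\theta_N]_{\tp}.
\end{equation*}
\end{theorem}

We first write $\Ber_P$ as an integral over the cube. For distinct times $\tau_1,\dots,\tau_N\in(0,1)$, let $\sigma$ be the permutation with $\tau_{\sigma_1}<\dots<\tau_{\sigma_N}$, and put
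\begin{equation*}
  \ber\bigl(\theta_1(\tau_1),\dots,\theta_N(\tau_N)\bigr)\defeq\sgn(\sigma)\str(\psi_{\sigma_1}\cdots\psi_{\sigma_N}\,g),\qquad\psi_a\defeq2^{-1/2}\cc\bigl(\theta_a^{\|}(\tau_a)\bigr).
\end{equation*}
This kernel is antisymmetric in the pairs $(\theta_a,\tau_a)$. It is integrable, being bounded by a constant times $\prod_a|\theta_a(\tau_a)|$. Use \eqref{Parallel} to move all parallel transports in \eqref{SpinFormula} to the right, where they compose to $g$. Since the $N!$ reordered simplices fill the cube, we get
\begin{equation} \label{Cube}
  \Ber_P(\theta_1,\dots,\theta_N)=\int_{(0,1)^N}\ber\bigl(\theta_1(\tau_1),\dots,\theta_N(\tau_N)\bigr)\dd\tau .
\end{equation}
In particular, $\Ber_P$ is a linear functional on $\Lambda\mathcal H$, and $\Ber_{-P}=-\Ber_P$, so that $\Ber$ is independent of $P$.

\begin{lemma} \label{LemmaIBP}
The functional $\Ber_P$ satisfies \eqref{IBP}.
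\end{lemma}

\begin{proof}
By \eqref{Cube} and Fubini's theorem, it suffices to show for distinct $\tau_1,\dots,\tau_N\in(0,1)$ that
\begin{multline} \label{Pointwise}
  \int_0^1\ber\bigl(Dv(t),\theta_1(\tau_1),\dots,\theta_N(\tau_N)\bigr)\dd t\\
  =\sum_{a=1}^N(-1)^a\bigl\langle v(\tau_a),\theta_a(\tau_a)\bigr\rangle\,\ber\bigl(\theta_1(\tau_1),\dots,\widehat{\theta_a(\tau_a)},\dots,\theta_N(\tau_N)\bigr).
\end{multline}
Both sides are antisymmetric in the pairs $(\theta_a,\tau_a)$, so we may assume $\tau_1<\dots<\tau_N$. Set $\tau_0=0$, $\tau_{N+1}=1$, $\phi(t)=2^{-1/2}\cc(v^{\|}(t))$ and
\begin{equation*}
  f_a(t)\defeq(-1)^a\str\bigl(\psi_1\cdots\psi_a\,\phi(t)\,\psi_{a+1}\cdots\psi_N\,g\bigr),\qquad a=0,\dots,N .
\end{equation*}
By \eqref{Transported}, the integrand in \eqref{Pointwise} is $f_a'(t)$ for $\tau_a<t<\tau_{a+1}$. The integral is therefore
\begin{equation*}
  \sum_{a=0}^N\bigl(f_a(\tau_{a+1})-f_a(\tau_a)\bigr)=f_N(1)-f_0(0)+\sum_{a=1}^N\bigl(f_{a-1}(\tau_a)-f_a(\tau_a)\bigr).
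\end{equation*}
The two boundary terms cancel. Indeed, $\phi(1)g=g\phi(0)$ by \eqref{Transported} and \eqref{Parallel}, and $g$ is even, so \eqref{Cyclic} yields
\begin{equation*}
  f_N(1)=(-1)^N\str\bigl(\psi_1\cdots\psi_N\,g\,\phi(0)\bigr)=f_0(0).
\end{equation*}
The remaining terms are
\begin{equation*}
  f_{a-1}(\tau_a)-f_a(\tau_a)=(-1)^{a-1}\str\Bigl(\psi_1\cdots\psi_{a-1}\bigl(\phi(\tau_a)\psi_a+\psi_a\phi(\tau_a)\bigr)\psi_{a+1}\cdots\psi_N\,g\Bigr).
\end{equation*}
By the Clifford relation, the inner bracket is the scalar $-\langle v(\tau_a),\theta_a(\tau_a)\rangle$. This proves \eqref{Pointwise}.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{ThmMain}]
The vectors $E_i^{\|}=e_{2m+i}$ are constant and anticommute in the Clifford algebra, so the kernel $\ber$ is constant on $E_1,\dots,E_d$. Only the product of all sine terms in \eqref{SpinHolonomy} contributes to the supertrace, hence
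\begin{equation*}
  \Ber_P(E_1,\dots,E_d)=2^{-d/2}\str(\cc_{2m+1}\cdots\cc_n\,g)=\epsilon_0\sign(e)\prod_{j=1}^m2\sin(\pi\alpha_j).
\end{equation*}
By \eqref{DefPhi}, this means that $\Phi_\gamma(\Ber(E_1,\dots,E_d))=(-1)^mE_1\wedge\dots\wedge E_d$. Lemma~\ref{LemmaIBP} and Prop.~\ref{PropUnique} now give
\begin{equation*}
  \Phi_\gamma\bigl(\Ber(\theta_1,\dots,\theta_N)\bigr)=(-1)^{(N-d)/2+m}\pf M(\theta_1,\dots,\theta_N)\cdot E_1\wedge\dots\wedge E_d .
\end{equation*}
As $n=d+2m$, this is the element of Def.~\ref{DefTop}.
\end{proof}

\paragraph{The isomorphism revisited.} The theorem has been proved for any choice of $e_i$ and $\alpha_j$ in \eqref{DefPhi}. It implies that $\Phi^{-1}$ is, up to sign, just the restriction of $\Ber$ to the low eigenspaces.

\begin{corollary} \label{CorPhi}
Let $\gamma\in U^{(a)}$ and let $\theta_1,\dots,\theta_r$ be a basis of $\mathcal E^{(a)}_\gamma$. Then
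\begin{equation} \label{PhiInverse}
  \Phi_\gamma^{-1}(\theta_1\wedge\dots\wedge\theta_r)=(-1)^{(r-n)/2}\,\Ber(\theta_1,\dots,\theta_r).
\end{equation}
Consequently, $\Phi_\gamma$ is independent of all choices, and $\Phi:\mathcal L\to\Pf$ is a smooth isomorphism of line bundles.
\end{corollary}

\begin{proof}
It is enough to check \eqref{PhiInverse} on one basis. Take $E_1,\dots,E_d,u_1,w_1,\dots,u_k,w_k$, with $u_i,w_i$ as in \eqref{PfW} for $W=\mathcal E^{(a)}_\gamma\cap\im D$. Since $Gw_i=u_i/\lambda_i$, the matrix $M$ is block diagonal, with Pfaffian $(\lambda_1\cdots\lambda_k)^{-1}$. By the gluing rule for $\Pf$, the top degree component is thus $(-1)^{(r-n)/2}$ times the wedge product of this basis, and \eqref{PhiInverse} follows from Thm.~\ref{ThmMain}.

The right hand side of \eqref{PhiInverse} does not involve the $e_i$ or $\alpha_j$. In a local trivialization of $\mathcal L$, we have a fixed bundle with spin structure and a connection depending smoothly on $\gamma$. Parallel transport, and with it $\Ber_P$, is then smooth in $\gamma$. Inserting a smooth local frame of $\mathcal E^{(a)}$ into \eqref{PhiInverse} shows that $\Phi^{-1}$ is smooth, hence so is $\Phi$.
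\end{proof}

\begin{remark}
Metrics on the line bundles play no role above. The natural ones are given by $\|[P,\lambda]\|=|\lambda|$ and $\|E_1\wedge\dots\wedge E_d\|^2=\det'_\zeta(D)$, the zeta-regularized product of the non-zero eigenvalues. By the classical formula $\det'_\zeta(D)=\prod_{j=1}^m4\sin^2(\pi\alpha_j)$ (see \cite{Atiyah, Bismut, PratWaldron}), it is immediate from \eqref{DefPhi} that $\Phi$ is an isometry.
\end{remark}

\begin{remark} \label{RemarkSign}
In \cite[\S4]{HL}, $G$ inverts an operator $\nabla'_{\dot\gamma}$. This operator stands for the transpose of $A$ in the finite-dimensional formula, but it is also described as the covariant derivative on $\gamma^*T'X$. The metric identifies the former with $-D$ and the latter with $+D$. In \eqref{DefG} we have used the transpose, which is the reading consistent with \eqref{IBPFinite}.

Each non-zero term of $\pf M$ contains $(N-d)/2$ entries of $Z$. Under the other reading, our proof therefore gives Thm.~\ref{ThmMain} with an extra factor $(-1)^{(N-d)/2}$, and this factor cannot be dropped. For example, take a constant loop in $X=\R$, the trivial spin structure and $(\theta_1,\theta_2,\theta_3)=(1,\sqrt2\cos2\pi t,\sqrt2\sin2\pi t)$. Direct integration gives
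\begin{equation*}
  \Ber_P(\theta_1,\theta_2,\theta_3)=-\frac12\int_{\Delta_3}\det\bigl(\theta_a(\tau_b)\bigr)\dd\tau=-\frac1{2\pi}.
\end{equation*}
Def.~\ref{DefTop} yields $-\frac1{2\pi}E_1$, as it should, whereas replacing $G$ by $-G$ would yield $+\frac1{2\pi}E_1$.
\end{remark}

\end{document}
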